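# A short proof that finiteness properties separate simple tdlc groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonn and Giersbach constructed simple non-discrete totally disconnected locally compact (tdlc) groups of type $F_{n-1}$ but not $F_n$, and one of type $FP_2$ that is not compactly presented. We deduce both results from one observation: the free product of a finitely generated Bestvina–Brady group with suitably many cyclic groups of order 3 is a cocompact lattice in a simple non-discrete tdlc group. The proof needs no combination theorem for tdlc groups and no computer calculation. Independently, we give a short proof of their combination theorem.

## 1. Results

Throughout, "simple" means abstractly simple, and $FP_n$ means $FP_n$ over $\mathbb Z$. Finiteness properties of tdlc groups are those of Castellano and Corob Cook [CC]. In particular, $F_1$ means compactly generated and $F_2$ means compactly presented. Two groups *have the same finiteness properties* if each of the properties $F_n$ and $FP_n$ holds for both or for neither.

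### Previous work

Skipper, Witzel and Zaremsky [SWZ] constructed discrete simple groups of type $F_{n-1}$ but not $F_n$. Llosa Isenrich, Schesler and Wu [LSW] constructed one of type $FP_\infty$ that is not finitely presented. The following three results are due to Bonn and Giersbach, who state Theorem 1(b) with $FP_2$ in place of $FP_\infty$.

**Theorem 1** ([BG, Theorems 1.1 and 1.2]).

(a) *For every $n\ge1$ there is a simple non-discrete tdlc group of type $F_{n-1}$ but not of type $F_n$.*

(b) *There is a simple non-discrete tdlc group of type $FP_\infty$ that is not compactly presented.*

**Theorem 2** ([BG, Theorem 1.3]). *Let a tdlc group $G$ split as a finite graph of groups. That is, let $G$ act on a tree without inversions, with open stabilisers and finite quotient. Let $P$ be $F_n$ or $FP_n$, and suppose that all edge stabilisers have $P$. Then $G$ has $P$ if and only if all vertex stabilisers have $P$.*

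For discrete groups, see Bieri [Bi] and Haglund–Wise [HW]. The next statement concerns Smith's groups $\mathcal U(M,N)$, which are recalled in §2.

**Corollary 3** ([BG, Corollary 1.4]). *Let $M$ and $N$ be non-trivial closed permutation groups with compact point stabilisers and finitely many orbits. Then $\mathcal U(M,N)$ is of type $F_n$ (respectively $FP_n$) if and only if both $M$ and $N$ are.*

In [BG], one of $M$ and $N$ is also assumed to be transitive.

To my knowledge, the only previous proof of Theorem 1 is that of [BG]. It has two stages.

1. Theorem 2 and Corollary 3 are proved. This uses normal forms for amalgams and HNN extensions, a Baire category argument on colimits of tdlc groups, and finiteness properties of discrete modules.
2. Corollary 3 is applied to $M=H_L\rtimes\operatorname{Aut}(L)$, where $H_L$ is the Bestvina–Brady group of a highly symmetric flag complex $L$. This gives (a) for $n\geq 3$. An alternative route to (a) uses the simple groups of [SWZ]. For (b), a complex with 756 vertices is built and checked by computer, and a CAT(0) argument shows that it is not simply connected.

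### What is new

We replace both stages by the following theorem. Write $C_3$ for the cyclic group of order 3.

**Theorem A.** *Let $H$ be a group normally generated by a finite set $S$. Suppose that $H$ has an automorphism $\iota$ with $\iota^2=1$ and $\iota(s)=s^{-1}$ for all $s\in S$. Then*
$$H*\underbrace{C_3*\dots*C_3}_{|S|+3}$$
*is a cocompact lattice in a simple non-discrete tdlc group $G$. Consequently, $G$ and $H$ have the same finiteness properties.*

Every finitely generated Bestvina–Brady group satisfies the hypothesis, with $\iota$ given by inverting the Artin generators. So no symmetry of $L$ is needed. The key is to let the local group $M$ act intransitively, with an orbit for each of its generating involutions.

Theorems A and 1 are proved in §3. That section does not use Theorem 2 or Corollary 3. To recover all the main results of [BG], we prove those two in §4. There a single filtration handles $G$ and all stabilisers at once, and gives both directions without separating amalgams from HNN extensions.

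Besides classical facts on discrete groups and algebraic topology, we quote three published results: the Bestvina–Brady theorem, Smith's theorem and Brown's criterion. All three are also used without proof in [BG]. We use no result proved in [BG].

## 2. Background

### Bestvina–Brady groups

Let $L$ be a non-empty finite flag complex. The right-angled Artin group $A_L$ is generated by the vertices of $L$, subject to the relations that adjacent vertices commute. Let $\phi\colon A_L\to\mathbb Z$ send every vertex to $1$, and put $H_L=\ker\phi$.

**Bestvina–Brady theorem** [BB]. *For $n\ge1$, the group $H_L$ is of type $F_n$ if and only if $L$ is $(n-1)$-connected. It is of type $FP_n$ if and only if $\tilde H_i(L)=0$ for all $i<n$.*

### Smith groups

Let $M\le \operatorname{Sym}(X)$ and $N\le\operatorname{Sym}(Y)$ be non-trivial. Let $\Lambda$ be the complete bipartite graph with parts $X$ and $Y$, and let $p\colon T\to\Lambda$ be its universal cover. Then $p$ labels the neighbours of each vertex of the tree $T$ bijectively by $X$ or by $Y$. Giving each arc the label of its terminal vertex is a legal colouring in the sense of [Sm].

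Let $g$ be an automorphism of $T$ that preserves each of the two parts. At each vertex $v$ it induces a *local permutation* $p(w)\mapsto p(gw)$ of $X$ or $Y$, where $w$ runs over the neighbours of $v$. The group $\mathcal U(M,N)$ consists of those $g$ whose local permutations of $X$ all lie in $M$ and whose local permutations of $Y$ all lie in $N$. Permutation groups carry the topology of pointwise convergence.

**Smith's theorem** [Sm, Theorems 1 and 30]. *Suppose that $M$ and $N$ are closed and have compact point stabilisers. Then $\mathcal U(M,N)$ is a tdlc group with compact open edge stabilisers. It is non-discrete unless both $M$ and $N$ act freely. It is simple if both are generated by point stabilisers and at least one is transitive.*

For $M_0\le M$ and $N_0\le N$, the group $M_0\times N_0$ acts on $\Lambda$. Let $\Gamma=\Gamma(M_0,N_0)$ be the group of all lifts of its elements to $T$. The local permutations of a lift of $(a,b)$ are $a$ and $b$, so $\Gamma\le\mathcal U(M,N)$.

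Let $z,z'$ be vertices or edges of $T$. An element of $M_0\times N_0$ taking $p(z)$ to $p(z')$ has exactly one lift taking $z$ to $z'$. Hence
$$\Gamma\backslash T=(M_0\times N_0)\backslash\Lambda,\qquad \Gamma_z\cong (M_0\times N_0)_{p(z)}. \tag{1}$$
Subgroups of this kind are a familiar source of lattices in universal groups with finite local actions; compare [BM] and [DSS, Remark 3.8].

### Brown's criterion

A *model* for a tdlc group $G$ is a contractible $G$-CW complex with compact open cell stabilisers. For example, choose a compact open subgroup $U$ and take one $k$-simplex for each $(k+1)$-tuple in $G/U$. This model has one orbit of vertices, so every tdlc group is of type $F_0$.

A subcomplex is *$G$-finite* if it is $G$-invariant and has finitely many orbits of cells. A directed system of groups is *essentially trivial* if each term maps trivially to some later term.

**Brown's criterion** ([Br]; for tdlc groups, [CC, Proposition 3.13, Theorems 4.7 and 4.10]; see also [CW, §2]). *Let a model for $G$ be the directed union of non-empty $G$-finite subcomplexes $K$.*

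- **(B1)** *$G$ is of type $FP_n$ if and only if $(\tilde H_i(K))_K$ is essentially trivial for all $i<n$.*
- **(B2)** *$G$ is of type $F_n$ if and only if each $K$ lies in some $K'$ in which every map $S^i\to K$ with $0\le i<n$ is null-homotopic.*
- **(B3)** *Type $F_1$ is equivalent to $FP_1$. For $n\ge2$, type $F_n$ is equivalent to $F_2$ together with $FP_n$.*

The following consequence is well known; compare [AT].

**Lemma 4.** *Let $f\colon A\to B$ be a continuous homomorphism of tdlc groups. Suppose that, for some compact open subgroup $U\le B$, the group $f^{-1}(U)$ is compact and the set $f(A)\backslash B/U$ is finite. Then $A$ and $B$ have the same finiteness properties.*

*Proof.* Compact open subgroups are commensurable, so the hypotheses hold for every such $U$. Thus a model for $B$ is a model for $A$, and its $B$-finite subcomplexes are $A$-finite. Apply (B1) and (B2) to these subcomplexes for both groups. ∎

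## 3. The simple groups

### Proof of Theorem A

Let $M=H\rtimes\langle t\rangle$, where $t$ has order 2 and acts as $\iota$. For $s\in S$ we have $(st)^2=s\,\iota(s)=1$. Let $M$ act by left multiplication on
$$X=M\ \sqcup\ M/\langle t\rangle\ \sqcup\ \bigsqcup_{s\in S}M/\langle st\rangle .$$

The first orbit is free, so $M$ is a discrete, hence closed, subgroup of $\operatorname{Sym}(X)$. The point stabilisers have order at most 2. They generate a normal subgroup containing $t$ and every $st$. This subgroup contains $S$, hence $H$, and so equals $M$.

The group $\operatorname{Sym}(3)$ is transitive on $Y=\{1,2,3\}$ and is generated by its point stabilisers. By Smith's theorem,
$$G=\mathcal U(M,\operatorname{Sym}(3))$$
is a simple non-discrete tdlc group.

No conjugate of $t$ or $st$ lies in $H$, so $H$ acts freely on $X$. It has two orbits on the first piece of $X$ and one on each other piece, making $r=|S|+3$ orbits in all. The group $C_3\le \operatorname{Sym}(3)$ acts freely and transitively on $Y$.

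By (1), the subgroup $\Gamma=\Gamma(H,C_3)$ of $G$ therefore acts freely on the edges of $T$. The quotient is a star with $r$ edges, with vertex group $H$ at the centre and $C_3$ at each leaf. By Bass–Serre theory,
$$\Gamma\cong H*C_3*\dots*C_3\qquad(r\text{ copies of }C_3).$$

Let $U$ be the stabiliser in $G$ of an edge. It is compact and open. We have $\Gamma\cap U=1$, and $\Gamma\backslash G/U$ is finite because $\Gamma$ has finitely many orbits of edges. So $\Gamma$ is a cocompact lattice in $G$. By Lemma 4, $G$ and $\Gamma$ have the same finiteness properties.

Finally, the discrete groups $\Gamma$ and $H$ have the same finiteness properties. Indeed, finite groups are of type $F_\infty$, and both $F_n$ and $FP_n$ pass to finite free products [Br] and to retracts [Al]. ∎

### Proof of Theorem 1

Let $L$ be a finite connected flag complex. We check that Theorem A applies to $H_L$, with
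$$S=\{xy^{-1} : x,y\text{ adjacent vertices of }L\}.$$

The automorphism $\iota$ of $A_L$ that inverts every vertex satisfies $\iota^2=1$ and $\phi\iota=-\phi$, so it preserves $H_L$. Since adjacent vertices commute,
$$\iota(xy^{-1})=x^{-1}y=(xy^{-1})^{-1}.$$

It is known that $S$ generates $H_L$ [DL], and here is a proof. Put $D=\langle S\rangle\le H_L$. For adjacent $x,y$ and $k\in\mathbb Z$ we have $x^ky^{-k}=(xy^{-1})^k\in D$. As $L$ is connected, the coset $D_k=Dx^k$ does not depend on the vertex $x$. Hence $D_ky^{\pm1}=D_{k\pm1}$ for every vertex $y$, and so $Da=D_{\phi(a)}$ for every $a\in A_L$. In particular, $H_L=D$.

It remains to choose the group $H$ in Theorem A.

- **Part (a), $n\ge2$.** Take $H=H_L$, where $L$ is any flag triangulation of the sphere $S^{n-1}$. Then $H$ is of type $F_{n-1}$ but not $F_n$.
- **Part (a), $n=1$.** Take the group $H$ of finitely supported permutations of $\mathbb N$, with $S=\{(1\;2)\}$ and $\iota=\mathrm{id}$. This group is not finitely generated.
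- **Part (b).** Take $H=H_L$, where $L$ is acyclic but not simply connected. For example, remove an open 3-simplex from a triangulated Poincaré homology sphere and subdivide barycentrically. Then $H$ is of type $FP_\infty$ but not $F_2$. ∎

## 4. Graphs of groups

### Proof of Theorem 2

Let $T$ be the given tree and let $E$ be a model for $G$. Then $E$ is also a model for the open subgroup $G_x$, for each vertex or edge $x$ of $T$. The product complex $T\times E$, with the diagonal action, is another model for $G$.

For a $G$-finite subcomplex $K\subseteq T\times E$, define its *fibre* $K_x\subseteq E$ to consist of the cells $c$ such that $x\times c$ is a cell of $K$. Then:

- $K_x$ is a $G_x$-finite subcomplex of $E$, and $K_{gx}=gK_x$;
- $K_e\subseteq K_v$ whenever $v$ is an endpoint of the edge $e$;
- $K$ is a tree of spaces, obtained from $\bigsqcup_v K_v$ by attaching a cylinder $[0,1]\times K_e$ for each edge $e$.

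Let $K$ range over the $G$-finite subcomplexes whose fibres are all non-empty. Since $G\backslash T$ is finite, these exhaust $T\times E$, and for each $x$ the fibres $K_x$ exhaust $E$. So Brown's criterion applies to $G$ with the system $(K)$, and to each $G_x$ with the system $(K_x)$.

There are only finitely many orbits of cells $x$. Hence, when Brown's criterion holds for all vertex stabilisers, or for all edge stabilisers, a single $K'\supseteq K$ serves for all the corresponding fibres.

**Type $FP_n$.** For $i\geq 0$ there is an exact Mayer–Vietoris sequence, natural in $K$:
$$\bigoplus_e\tilde H_i(K_e)\to\bigoplus_v\tilde H_i(K_v)\to\tilde H_i(K)\to\bigoplus_e\tilde H_{i-1}(K_e).$$
Here $\tilde H_{-1}=0$. Reduced homology may be used because the unreduced sequence maps termwise onto the sequence for the contractible complex $T$, with the displayed groups as kernels.

For $i<n$ the two outer systems are essentially trivial, by hypothesis. In an exact sequence of directed systems, a term lying between two essentially trivial terms is essentially trivial. So one of the two middle systems is essentially trivial if and only if the other is. By (B1), this proves the theorem for $FP_n$.

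**Type $F_n$.** By (B3) and the case just proved, only $F_2$ remains. Assume that the edge stabilisers are of type $F_2$, and that either $G$ or all vertex stabilisers are of type $F_2$. By the case $FP_1$, every $G_x$ is of type $F_1$.

We may then restrict to those $K$ whose fibres are all connected. Indeed, by (B2), $K_x$ lies in a single component $Z$ of some larger $G_x$-finite subcomplex of $E$. This component is $G_x$-invariant, so it is $G_x$-finite. Adding the $G$-translates of $\bar x\times Z$ to $K$ turns the fibre over $x$ into $Z$. Do this first for each orbit of edges and then for each orbit of vertices.

For such $K$, van Kampen's theorem gives
$$\pi_1(K)=\Big(\mathop{\ast}_{v}\ \pi_1(K_v)\Big)\Big/\big(\text{the two images of each element of each }\pi_1(K_e)\text{ agree}\big). \tag{2}$$

Suppose that all $G_v$ are of type $F_2$. Given $K$, choose $K'\supseteq K$ such that every map $\pi_1(K_v)\to\pi_1(K'_v)$ is trivial. By (2), the map $\pi_1(K)\to\pi_1(K')$ is trivial. So $G$ is of type $F_2$.

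Suppose instead that $G$ is of type $F_2$. Given $K$, choose $K\subseteq K'\subseteq K''$ such that $\pi_1(K)\to\pi_1(K')$ and all the maps $\pi_1(K'_e)\to\pi_1(K''_e)$ are trivial. Fix a vertex $v$. The map $\pi_1(K'_v)\to\pi_1(K''_v)$ kills the image of $\pi_1(K'_e)$ for every edge $e$ at $v$. By (2), it therefore factors through $\pi_1(K')$, if we send all the other vertex groups to $1$. So the inclusion $K_v\subseteq K''_v$ induces the composite
$$\pi_1(K_v)\to\pi_1(K)\to\pi_1(K')\to\pi_1(K''_v).$$
The middle arrow is trivial, so $G_v$ is of type $F_2$. ∎

### Proof of Corollary 3

The group $G=\mathcal U(M,N)$ acts on $T$ without inversions and with open stabilisers. The quotient is finite, because by (1) it is already finite for the subgroup $\Gamma(M,N)$. The edge stabilisers are compact, so they have every finiteness property.

Let $v$ be a vertex whose neighbours are labelled by $X$. Taking the local permutation at $v$ defines a continuous homomorphism $G_v\to M$. It is onto by (1), and the preimage of a point stabiliser is an edge stabiliser. By Lemma 4, $G_v$ and $M$ have the same finiteness properties. In the same way, the remaining vertex stabilisers have the same finiteness properties as $N$. Now apply Theorem 2. ∎

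## References

- [AT] H. Abels, A. Tiemeyer, *Compactness properties of locally compact groups*, Transform. Groups 2 (1997), 119–135.
- [Al] J. M. Alonso, *Finiteness conditions on groups and quasi-isometries*, J. Pure Appl. Algebra 95 (1994), 121–129.
- [BB] M. Bestvina, N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997), 445–470.
- [Bi] R. Bieri, *Homological dimension of discrete groups*, 2nd ed., Queen Mary College Mathematics Notes, 1981.
- [BG] L. Bonn, S. Giersbach, *Simple totally disconnected locally compact groups separated by finiteness properties*, arXiv:2509.05101.
- [Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.
- [BM] M. Burger, S. Mozes, *Groups acting on trees: from local to global structure*, Publ. Math. IHÉS 92 (2000), 113–150.
- [CC] I. Castellano, G. Corob Cook, *Finiteness properties of totally disconnected locally compact groups*, J. Algebra 543 (2020), 54–97.
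- [CW] D. Chanfi, S. Witzel, *Pragmatic finiteness properties of locally compact groups*, arXiv:2410.06685.
- [DSS] T. De Medts, A. C. Silva, K. Struyve, *Universal groups for right-angled buildings*, arXiv:1603.04754.
- [DL] W. Dicks, I. J. Leary, *Presentations for subgroups of Artin groups*, Proc. Amer. Math. Soc. 127 (1999), 343–348.
- [HW] F. Haglund, D. T. Wise, *A note on finiteness properties of graphs of groups*, Proc. Amer. Math. Soc. Ser. B 8 (2021), 121–128.
- [LSW] C. Llosa Isenrich, E. Schesler, X. Wu, *Infinitely presented simple groups separated by homological finiteness properties*, preprint, 2025.
- [SWZ] R. Skipper, S. Witzel, M. C. B. Zaremsky, *Simple groups separated by finiteness properties*, Invent. Math. 215 (2019), 713–740.
- [Sm] S. M. Smith, *A product for permutation groups and topological groups*, Duke Math. J. 166 (2017), 2965–2999.
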